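\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\newcommand{\bee}{\begin{eqnarray}}
\newcommand{\eend}{\end{eqnarray}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\begin{document}

\title[Radiation of a collapsing supercritical nucleus]
{Exact black-hole radiation of a collapsing nucleus with supercritical charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantized Dirac field is studied in the external field of a spherical
nucleus whose radius decreases at an asymptotically constant relative rate
$\lambda$. The state of the late-time radiation is found exactly, for every
charge $Z$, every rate, every charge profile and all partial waves. Each
partial wave with $|\kappa|<\alpha Z$ emits no electrons and exactly one
positron per period $2\pi/\omega$, where
$\omega=2\lambda(\alpha^2Z^2-\kappa^2)^{1/2}$. The state is pure, and the
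positron wave packet is explicit and independent of the profile. For kinetic
energies below $\omega$ the positron distribution and the electron capture
probability equal the transmission coefficients of Shabad's black-hole concept
of a point-like nucleus, which is thereby derived from unitary dynamics. At
higher energies they acquire a product of reflection coefficients. This
replaces the infinite total flux of the stationary picture by a finite one,
given in closed form. For slow collapse the spectrum contracts to a narrow line
of the Gumbel shape.
\end{abstract}

\section{Introduction}
Let a spherical nucleus of charge $Z$ have a time-dependent radius $a(t)$, and
put $\nu=\alpha Z>0$. The two-component radial wave function of an electron
obeys
\bee\label{dirac}
\rmi\partial_t\Psi=H(t)\Psi,\qquad H(t)=\mathcal{L}-V_{a(t)}(r),
\qquad r\in(0,\infty),
\eend
\bee\label{L}
\mathcal{L}=-\rmi\sigma_2\frac{\rmd}{\rmd r}+\frac{\kappa}{r}\sigma_1
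+m\sigma_3,\qquad V_a(r)=\frac1a\,v\left(\frac ra\right).
\eend
Each value $\kappa=\pm1,\pm2,\dots$ occurs $2|\kappa|$ times, and we call each
copy a \textit{channel}. The profile $v$ is any real continuous function on
$[0,\infty)$ with $v(x)=\nu/x$ for $x\geq1$. A charged shell and a uniformly
charged ball are examples. A channel is supercritical if $|\kappa|<\nu$.

For $a=0$ the solutions in a supercritical channel oscillate near the origin as
$r^{\pm\rmi\gamma}$, $\gamma=\sqrt{\nu^2-\kappa^2}$. Shabad \cite{shabad}
proposed to regard them as free waves emitted and absorbed by the centre, as by
a black hole. For $\kappa=-1$ he found the coefficients of transmission between
the centre and infinity at the energies $\eps=\pm E$, $E>m$:
\bee\label{T}
\TT_+(E)=\frac{1-\rme^{-4\pi\gamma}}{1-\rme^{-2\pi(\zeta+\gamma)}},\qquad
\TT_-(E)=\frac{\rme^{4\pi\gamma}-1}{\rme^{2\pi(\zeta+\gamma)}-1}.
\eend
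Here $\zeta=\nu E/p$ and $p=\sqrt{E^2-m^2}$, so that our $\zeta$ is the modulus
of his. Appealing to the Dirac sea, he interpreted $\TT_+$ as the probability
of electron absorption and $\TT_-$ as the distribution of spontaneously created
positrons. Second quantization was postponed, and no quantitative link with a
nucleus of finite size was obtained. There is also a difficulty: at fixed $Z$
one has $\TT_-(\infty)>0$, so the total flux $\int\TT_-\,\rmd E/2\pi$ is
infinite.

The static problem is by now well understood, both for a point charge
\cite{case,voronov,derezinski} and for an extended one
\cite{zp,greiner,kuleshov,godunov}. It does not supply the missing link. A
static nucleus, however small, scatters elastically \cite{kuleshov}, so it
neither absorbs electrons nor sustains a steady flux of positrons. For
time-dependent fields the existence of spontaneous pair creation was studied in
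\cite{nenciu,szpak,pickl}. The strongest theorem we know is that of Pickl and
D\"urr \cite{pickl}. For a class of bounded, compactly supported potentials
that become overcritical, it states that the probability of pair creation tends
to one in the adiabatic limit. With a Coulomb tail and at finite speed, the
positron spectra are computed numerically \cite{maltsev,dulaev}.

In the present paper the singular centre is \textit{formed by collapse}, as the
black hole is in Hawking's calculation \cite{hawking}. We assume only that
$a(t)>0$ is continuously differentiable, is constant for $t\leq0$, and
satisfies
\bee\label{collapse}
-\dot a(t)/a(t)\rightarrow\lambda\quad{\rm as}\quad t\rightarrow\infty,
\qquad 0<\lambda<\infty.
\eend
The ratio $\lambda/m$ is arbitrary. Put $\TT_\pm(E)=0$ for $E\leq m$, and
define
\bee\label{W}
\WW_\pm(E)=\TT_\pm(E)\prod_{l\geq1}\left[1-\TT_\pm(E-l\omega)\right],
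\qquad \omega=2\gamma\lambda.
\eend
We prove the following. \textit{All correlation functions of the outgoing
radiation converge at late times. In the limiting state each supercritical
channel carries no electrons and exactly one positron per period $2\pi/\omega$,
in the wave packet (\ref{packet}). The positron flux in the channel is
$\WW_-(E)\,\rmd E/2\pi$, and an incident electron is captured with probability
$\WW_+(E)$. The other channels do not radiate. The total emission rate is}
\bee\label{rate}
\frac{\rmd N}{\rmd t}=\frac{4\lambda}{\pi}\sum_{1\leq l<\alpha Z}
l\,\sqrt{\alpha^2Z^2-l^2}.
\eend
For $E\leq m+\omega$ the product in (\ref{W}) equals one, and the formulas of
\cite{shabad} are exact. For $E>m+\omega$ they overestimate both effects. They
are recovered at all energies as $\lambda\rightarrow\infty$.

In Section \ref{Coulomb} we collect the stationary Coulomb amplitudes, with
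their phases, for every $\kappa$. In Section \ref{Ladder} we solve an auxiliary
boundary problem in which the phase of reflection from the centre grows
linearly in time. In Section \ref{Limit} this problem is proved to govern
equation (\ref{dirac}) at late times. In Section \ref{Radiation} the field is
quantized, the above statement is derived, and the spectrum is examined for
fast collapse, for slow collapse and near the threshold $\alpha Z=|\kappa|$.
Section \ref{Discussion} compares the results with earlier work and states
their limitations.

\section{Coulomb transmission and reflection amplitudes}\label{Coulomb}
The solutions used in this section are classical (cf \cite{shabad,godunov}).
Unless stated otherwise, the channel is supercritical. An asterisk denotes
complex conjugation, and $\Sigma=\{\eps:|\eps|>m\}$.

The stationary equation $(\mathcal{L}-\nu/r)\Psi=\eps\Psi$ reads
\bee\label{stat}
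\fl r\Psi'=\left[M+r\left(\begin{array}{cc}0&m+\eps\\ m-\eps&0\end{array}
\right)\right]\Psi,\qquad
M=\left(\begin{array}{cc}-\kappa&\nu\\-\nu&\kappa\end{array}\right),
\qquad M^2=\kappa^2-\nu^2.
\eend
It is real, and it conserves the outward current $\Psi^\dagger\sigma_2\Psi$.
The Frobenius series gives a solution
\bee\label{X}
X_\eps(r)=r^{\rmi\gamma}\left(u+O(r)\right),\qquad
u=(2\nu\gamma)^{-1/2}(\nu,\;\kappa+\rmi\gamma)^{\rm T},
\eend
with $r^{-\rmi\gamma}X_\eps$ entire in $r$ and $\eps$. The combination
$A_+X_\eps+A_-X_\eps^*$ carries the current $|A_+|^2-|A_-|^2$.

For $\eps\in\Sigma$ define
\bee
\fl k=p\,{\rm sgn}\,\eps,\qquad q=\frac{k}{\eps+m}>0,\qquad
w=(2q)^{-1/2}(1,\;\rmi q)^{\rm T},\qquad \mu=-\kappa+\frac{\rmi\nu m}{k}.
\eend
Then $\zeta=\nu\eps/k$ and $|\mu|^2=\zeta^2-\gamma^2$. Substitute
$\Psi=r^{\rmi\gamma}\rme^{-\rmi kr}(y_1w+y_2w^*)$ and $z=2\rmi kr$. The current
becomes $|y_1|^2-|y_2|^2$, and (\ref{stat}) becomes
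\bee
\fl z\frac{\rmd y_1}{\rmd z}=(z+\rmi\zeta-\rmi\gamma)y_1+\mu y_2,\qquad
z\frac{\rmd y_2}{\rmd z}=-\rmi(\zeta+\gamma)y_2+\mu^*y_1.
\eend
With $b=1+2\rmi\gamma$ and $c=\rmi(\zeta+\gamma)$, the contiguous relations for
Kummer's function \cite{dlmf} show that a solution is
\bee
y_1=\frac{c}{\mu^*}\,{}_1F_1(c+1;b;z),\qquad y_2={}_1F_1(c;b;z).
\eend
Comparison at $r=0$ identifies it with $\mathcal{N}X_\eps$, where
\bee
\mathcal{N}=\sqrt{\frac{\gamma}{\nu q}}\left(1+\frac{c}{\mu^*}\right),\qquad
|\mathcal{N}|^2=\frac{2\gamma}{\zeta-\gamma}.
\eend
For large $|z|$ one has \cite{dlmf}
${}_1F_1(c;b;z)/\Gamma(b)\simeq\rme^zz^{c-b}/\Gamma(c)+(-z)^{-c}/\Gamma(b-c)$,
each term with a relative error $O(1/z)$. Hence
\bee\label{J}
\mathcal{N}X_\eps=\mathcal{G}J_\eps+\mathcal{E}J_\eps^*,\qquad
J_\eps(r)=\rme^{\rmi kr}(2pr)^{\rmi\zeta}w+O(1/r),
\eend
\bee\label{GE}
\fl\mathcal{G}=\frac{(2p)^{-\rmi\gamma}\,\Gamma(b)\,
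\rme^{\mp\pi(\zeta-\gamma)/2}}{\mu^*\,\Gamma(\rmi\gamma+\rmi\zeta)},\qquad
\mathcal{E}=\frac{(2p)^{-\rmi\gamma}\,\Gamma(b)\,
\rme^{\mp\pi(\zeta+\gamma)/2}}{\Gamma(1+\rmi\gamma-\rmi\zeta)},
\qquad \eps=\pm E.
\eend
In both continua $J_\eps$ carries unit \textit{outward} current, so that
$|\mathcal{G}|^2-|\mathcal{E}|^2=|\mathcal{N}|^2>0$. Relation (\ref{J}) and its
conjugate can therefore be solved for $J_\eps$, which is thus smooth in $\eps$.
The remainder in (\ref{J}) is uniform on compact subsets of $\Sigma$.

Writing a general solution as
$A_+X_\eps+A_-X_\eps^*=B_+J_\eps+B_-J_\eps^*$, we obtain
\bee\label{twoport}
A_-=\rho A_++\tau B_-,\qquad B_+=\tau A_++\tilde\rho B_-,
\eend
\bee\label{amplitudes}
\tau=\frac{\mathcal{N}^*}{\mathcal{G}^*},\qquad
\rho=-\frac{\mathcal{N}^*\mathcal{E}}{\mathcal{N}\mathcal{G}^*},\qquad
\tilde\rho=\frac{\mathcal{E}^*}{\mathcal{G}^*}.
\eend
The map $(A_+,B_-)\mapsto(A_-,B_+)$ is unitary by current conservation. From
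$|\Gamma(\rmi x)|^2=\pi/(x\sinh\pi x)$ it follows that
\bee\label{moduli}
|\tau(\pm E)|^2=1-|\rho(\pm E)|^2=1-\rme^{\mp2\pi\gamma}
\frac{\sinh\pi(\zeta-\gamma)}{\sinh\pi(\zeta+\gamma)}=\TT_\pm(E).
\eend
So (\ref{T}) holds in every supercritical channel. We shall use that $\tau$
never vanishes on $\Sigma$, and that $|\tau|$ has positive limits as
$\eps\rightarrow\pm\infty$.

For $|\eps|<m$ one solution of (\ref{stat}), expressed through Whittaker
functions, decays at infinity. It depends smoothly on $\eps$, and its decay is
exponential, uniformly on compact subsets of the gap. Its current is zero, so
it is a multiple of $X_\eps+\rho(\eps)X_\eps^*$ with $|\rho|=1$. This defines
$\rho$ in the gap, where we set $\tau=0$.

\section{Boundary problem with a rotating phase}\label{Ladder}
Let $\phi(x)$ be the solution, regular at $x=0$, of the massless zero-energy
equation for the nucleus of unit radius,
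\bee\label{core}
\left(-\rmi\sigma_2\frac{\rmd}{\rmd x}+\frac{\kappa}{x}\sigma_1-v(x)\right)
\phi=0.
\eend
Near the origin $\phi=O(x^{|\kappa|})$ and $\phi'$ is bounded. Since $\phi$ is
real up to a constant factor, it can be normalized so that
$\phi=\rme^{\rmi\theta_0}x^{\rmi\gamma}u+x^{-\rmi\gamma}u^*$ for $x\geq1$, with
real $\theta_0$. In particular, $\phi$ and $x\phi'$ are bounded on the whole
half-axis. For $r\geq a=a(t)$,
\bee\label{match}
\fl a^{-\rmi\gamma}\phi(r/a)=\rme^{\rmi\theta(t)}r^{\rmi\gamma}u
+r^{-\rmi\gamma}u^*,\qquad \theta(t)=\theta_0-2\gamma\ln a(t).
\eend
By (\ref{collapse}), $\dot\theta\rightarrow\omega$. For large integer $j$ we
define the instants $t_j$ by $\theta(t_j)=2\pi j$. Then
$t_{j+1}-t_j\rightarrow2\pi/\omega$.

This suggests looking for solutions of the time-dependent point-charge equation
in which the coefficients of $r^{\rmi\gamma}u$ and $r^{-\rmi\gamma}u^*$ have
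the ratio $\rme^{\rmi\omega t}$. Take
\bee\label{Psi}
\Psi(t,r)=\int\frac{\rmd\eps}{\sqrt{2\pi}}\,\rme^{-\rmi\eps t}
\left[A(\eps+\omega)X_\eps(r)+A(\eps)X_\eps^*(r)\right].
\eend
Its leading term at $r\rightarrow0$ has the required form,
\bee\label{Psi0}
\fl\Psi_0(t,r)=\hat A(t)\left(\rme^{\rmi\omega t}r^{\rmi\gamma}u
+r^{-\rmi\gamma}u^*\right),\qquad
\hat A(t)=\int\frac{\rmd\eps}{\sqrt{2\pi}}\,\rme^{-\rmi\eps t}A(\eps).
\eend
Thus each reflection from the receding nuclear surface lowers the energy by
$\omega$.

Call $A$ \textit{admissible} if it is smooth, has compact support disjoint from
the set $\Lambda=\pm m+\omega\mathbb{Z}$, and obeys
$A(\eps)=\rho(\eps)A(\eps+\omega)$ for $|\eps|<m$. The last condition makes the
integrand of (\ref{Psi}) decay in $r$ when $\eps$ is in the gap. By
(\ref{twoport}), an admissible $A$ determines functions
$B_\pm\in C_0^\infty(\Sigma)$ through
\bee\label{recursion}
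A(\eps)=\rho(\eps)A(\eps+\omega)+\tau(\eps)B_-(\eps),\nonumber\\
B_+(\eps)=\tau(\eps)A(\eps+\omega)+\tilde\rho(\eps)B_-(\eps).
\eend
With $B_\pm=0$ in the gap, the identity
$|B_+(\eps)|^2-|B_-(\eps)|^2=|A(\eps+\omega)|^2-|A(\eps)|^2$ holds for all
$\eps$. Integrating it, we get $\|B_+\|=\|B_-\|$ in $L^2(\Sigma)$.

We show that the functions $B_-$, and likewise $B_+$, are dense in
$L^2(\Sigma)$. Let $g$ be smooth and supported in a closed interval
$\Delta\subset\Sigma$ free of points of $\Lambda$. Such functions span a dense
subspace, and the translates $\Delta+n\omega$ are disjoint. Put
\bee\label{down}
A(\eps-n\omega)=\tau(\eps)g(\eps)\prod_{l=1}^{n}\rho(\eps-l\omega),
\qquad \eps\in\Delta,\quad 0\leq n\leq K,
\eend
and $A=0$ elsewhere. For large $K$ this $A$ is admissible. By
(\ref{recursion}), $B_--g$ is supported in $\Delta-(K+1)\omega$, where it
equals $-\rho(\eps)A(\eps+\omega)/\tau(\eps)$. This tends to zero geometrically
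as $K\rightarrow\infty$, because $\TT_-(\infty)>0$. For $B_+$ use the inverse
of (\ref{twoport}), $A_+=\rho^*A_-+\tau^*B_+$, and put instead
\bee\label{up}
A(\eps+n\omega)=\tau^*(\eps)g(\eps)\prod_{l=1}^{n-1}\rho^*(\eps+l\omega),
\qquad \eps\in\Delta,\quad 1\leq n\leq K.
\eend
Now $B_+-g$ is supported in $\Delta+K\omega$, and it tends to zero because
$\TT_+(\infty)>0$.

We conclude that \textit{the correspondence $B_-\mapsto B_+$ extends to a
unitary operator $S$ in $L^2(\Sigma)$}. Substituting (\ref{down}) into the
second line of (\ref{recursion}) and letting $K\rightarrow\infty$, we find it
explicitly:
\bee\label{S}
\fl (Sg)(\eps)=\tilde\rho(\eps)g(\eps)+\tau(\eps)\sum_{n=1}^\infty
\left[\prod_{l=1}^{n-1}\rho(\eps+l\omega)\right]
\tau(\eps+n\omega)\,g(\eps+n\omega).
\eend
This operator never raises the energy.

\section{Late-time limit of the Dirac evolution}\label{Limit}
We return to the finite nucleus. Choose the unit of length so that $a(t)<1/2$
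for all $t$. Fix a smooth function $\chi(r)$ equal to $1$ for $r\leq1$ and to
$0$ for $r\geq2$. Norms of spinors are those of $L^2(0,\infty)$, and
$\langle t\rangle=1+|t|$. Constants $C$ may depend on the wave packet, but not
on $t$ or $j$.

The free operator $\mathcal{L}$ is self-adjoint. By Hardy's inequality its
domain contains the Sobolev space $H_0^1$ of spinors that vanish at the origin.
The potential $V_{a(t)}$ is bounded and norm-continuous in $t$, so the Dyson
series defines a unitary propagator $U(t,t')$. If $\Phi(t)$ is continuous in
$H_0^1$ and continuously differentiable in $L^2$, then differentiation of
$U(0,t)\Phi(t)$ gives Cook's inequality
\bee\label{cook}
\|U(0,t'')\Phi(t'')-U(0,t')\Phi(t')\|\leq
\int_{t'}^{t''}\|(\rmi\partial_t-H(t))\Phi(t)\|\,\rmd t.
\eend

We first define the asymptotic modes. For $f\in C_0^\infty(\Sigma)$ introduce
the outgoing and incoming packets
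\bee\label{Phi}
\fl\Phi_f^\pm(t,r)=(1-\chi(r))\int\frac{\rmd\eps}{\sqrt{2\pi}}\,
\rme^{-\rmi\eps t}f(\eps)J_\eps^\pm(r),\qquad J^+=J,\quad J^-=J^*.
\eend
They have three properties:
\bee
\|(\rmi\partial_t-\mathcal{L}+V_a)\Phi_f^\pm(t)\|\leq C\langle t\rangle^{-2}
\quad{\rm for~all}\quad a<1,\label{p1}\\
\|\Phi_f^\pm(t)\|\rightarrow0\quad{\rm as}\quad t\rightarrow\mp\infty,
\label{p2}\\
\|\Phi_f^\pm(t)\|\rightarrow\|f\|\quad{\rm as}\quad t\rightarrow\pm\infty.
\label{p3}
\eend
In (\ref{p1}) only the term with $\chi'$ survives. It is supported in
$1\leq r\leq2$, where we integrate twice by parts in $\eps$.

To obtain (\ref{p2}), split $J_\eps$ as in (\ref{J}). The remainder contributes
a function that is bounded by $C/r$ and tends to zero at each $r$ by the
Riemann--Lebesgue lemma. Hence it tends to zero in $L^2(1,\infty)$. In the
leading term the $\eps$-derivative of the phase is
$\pm r\eps/k-t+O(1+\ln r)$, with $\eps/k>1$, and the second derivative is
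$O(r)$. When $\mp t$ is large, one integration by parts therefore gives the
bound $C/(r+|t|)$, and (\ref{p2}) follows. For bounded $t$ the same splitting
bounds $\Phi_f^\pm$ and its time derivatives by $C/r$. Together with
(\ref{stat}) this gives the regularity required in (\ref{cook}).

Finally, by Plancherel's theorem the current of $\Phi_f^\pm$ through $r=2$,
integrated over all times, is $\pm\|f\|^2$. The continuity equation,
(\ref{p2}) and the decay in $1\leq r\leq2$ then yield (\ref{p3}).

By (\ref{cook}), (\ref{p1}) and (\ref{p3}), the limits
\bee\label{moller}
\fl\Omega_{\rm out}f=\lim_{t\rightarrow+\infty}U(0,t)\Phi_f^+(t),\qquad
\Omega_{\rm in}f=\lim_{t\rightarrow-\infty}U(0,t)\Phi_f^-(t)
\eend
exist and extend to isometries on $L^2(\Sigma)$. They are the values at $t=0$
of the exact solutions of (\ref{dirac}) that leave, or arrive, as the packet
$f$. As the nucleus is static for $t\leq0$,
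\bee\label{intertwine}
\rme^{-\rmi tH(0)}\Omega_{\rm in}=\Omega_{\rm in}\rme^{-\rmi\eps t}.
\eend
Let $D_j$ be multiplication by $\rme^{\rmi\eps t_j}$, which delays a packet by
$t_j$. The central statement is that \textit{for every $g\in L^2(\Sigma)$}
\bee\label{main}
\lim_{j\rightarrow\infty}\|\Omega_{\rm out}D_jSg-\Omega_{\rm in}D_jg\|=0.
\eend

All operators here are isometric. By Section \ref{Ladder} it therefore suffices
to prove (\ref{main}) for $g=B_-$, $Sg=B_+$ arising from an admissible $A$. The
corresponding solution (\ref{Psi}) is the sum of $\chi\Psi$, $\Phi^+_{B_+}$,
$\Phi^-_{B_-}$, and $(1-\chi)$ times the integral over the gap. The first and
the last of these tend to zero in norm as $|t|\rightarrow\infty$, by the
Riemann--Lebesgue lemma and dominated convergence. In view of (\ref{p2}),
\bee\label{asympt}
\|\Psi(t)-\Phi^\pm_{B_\pm}(t)\|\rightarrow0\quad{\rm as}\quad
t\rightarrow\pm\infty.
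\eend

Now delay $\Psi$ by $t_j$ and replace its singular part by the solution
(\ref{core}) for the actual nucleus:
\bee\label{trial}
\Psi_j(t,r)=\Psi(t-t_j,r)+\chi(r)\,d_j(t,r),\nonumber\\
d_j(t,r)=\hat A(t-t_j)\,a(t)^{-\rmi\gamma}\phi(r/a(t))-\Psi_0(t-t_j,r).
\eend
Both $\Psi-\chi\Psi_0$ and $\chi\phi(r/a)$ belong to $H_0^1$, and $\Psi_j$ has
the regularity required in (\ref{cook}). The massless point-charge operator
annihilates $\Psi_0$, and the massless finite-size operator annihilates
$\phi(r/a)$. Consequently
\bee\label{residual}
\fl(\rmi\partial_t-H(t))\Psi_j=\left(V_a-\frac{\nu}{r}\right)
(\Psi-\Psi_0)(t-t_j)
+\left(\rmi\chi\partial_t-m\chi\sigma_3+\rmi\chi'\sigma_2\right)d_j.
\eend

In the first term, $V_a-\nu/r$ vanishes for $r>a$ and is bounded by $C/r$ for
$r<a$. By (\ref{X}) and two integrations by parts in $\eps$, we have
$|\Psi-\Psi_0|\leq Cr\langle t-t_j\rangle^{-2}$ there. So the norm of the first
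term is at most $Ca^{1/2}\langle t-t_j\rangle^{-2}$.

In the second term, for $r<a$ we have
$|d_j|+|\partial_td_j|\leq C\langle t-t_j\rangle^{-2}$, since $\phi$, $x\phi'$
and $\dot a/a$ are bounded. For $r\geq a$, equations (\ref{match}) and
(\ref{Psi0}) give
\bee
d_j=\hat A(t-t_j)\left(\rme^{\rmi\theta(t)}-\rme^{\rmi\omega(t-t_j)}\right)
r^{\rmi\gamma}u.
\eend
Altogether,
\bee\label{bound}
\|(\rmi\partial_t-H(t))\Psi_j(t)\|+\|\Psi_j(t)-\Psi(t-t_j)\|
\leq C\,\frac{\delta_j(t)}{\langle t-t_j\rangle^{2}},
\eend
\bee\label{delta}
\delta_j(t)=a(t)^{1/2}+|\dot\theta(t)-\omega|
+\left|\rme^{\rmi\theta(t)}-\rme^{\rmi\omega(t-t_j)}\right|.
\eend
The functions $\delta_j$ are uniformly bounded. For fixed $t'$ we have
$\delta_j(t_j+t')\rightarrow0$, because $\theta(t_j)=2\pi j$ and
$\dot\theta\rightarrow\omega$. By dominated convergence, the integral of the
right-hand side of (\ref{bound}) over $t>0$ tends to zero as
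$j\rightarrow\infty$.

Apply (\ref{cook}) to $\Psi_j$ on the interval $(0,\infty)$. At the upper end,
(\ref{bound}) and (\ref{asympt}) give
$U(0,t)\Psi_j(t)\rightarrow\Omega_{\rm out}D_jB_+$. Hence
$\|\Omega_{\rm out}D_jB_+-\Psi_j(0)\|\rightarrow0$. At the lower end the same
two relations give $\|\Psi_j(0)-\Phi^-_{B_-}(-t_j)\|\rightarrow0$. Lastly,
(\ref{cook}) and (\ref{p1}) on $(-\infty,0)$ give
$\|\Phi^-_{B_-}(-t_j)-\Omega_{\rm in}D_jB_-\|\leq C/t_j$. This proves
(\ref{main}).

It remains to treat the channels with $|\kappa|\geq\nu$. We show that
\textit{in these channels (\ref{main}) holds for any sequence
$t_j\rightarrow\infty$, with $S$ a multiplication by a phase factor}. The
Whittaker solutions $J_\eps$ have the same behaviour (\ref{J}) at infinity, so
(\ref{Phi})--(\ref{intertwine}) are unchanged. Put $s=\sqrt{\kappa^2-\nu^2}$.
Take a real Frobenius solution $X_\eps=r^\sigma(u+O(r))$ of (\ref{stat}), where
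$Mu=\sigma u$ and $\sigma=s$, except in one case named below. On $\Sigma$ we
have $X_\eps=\beta J_\eps+\beta^*J_\eps^*$ with a smooth $\beta\neq0$. Replace
the bracket in (\ref{Psi}) by $A(\eps)X_\eps$, $A\in C_0^\infty(\Sigma)$. Then
$\Psi_0=\hat A(t)r^\sigma u$, and (\ref{asympt}) holds with
$B_+=(\beta/\beta^*)B_-$. We need only construct $\Psi_j$ obeying
(\ref{bound}), with $\delta_j$ replaced by a bounded function of $a$ that
vanishes as $a\rightarrow0$.

If $s\geq1/2$, take $\Psi_j=\eta(\ln r/\ln a)\Psi(t-t_j)$. Here $\eta(y)$ is
smooth, equals $1$ for $y\leq1/2$ and vanishes for $y\geq1$. This spinor is
zero inside the nucleus, so the residual contains only derivatives of $\eta$.
They are supported in $a<r<\sqrt a$ and bounded by $C/(r|\ln a|)$. Since
$|\Psi|\leq Cr^{1/2}\langle t-t_j\rangle^{-2}$ there, (\ref{bound}) holds with
$|\ln a|^{-1/2}$ in place of $\delta_j$.

If $s<1/2$, use (\ref{trial}) with a real $\phi$ and with $a^{-\rmi\gamma}$
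replaced by a factor $c(a)$. The first term of (\ref{residual}) is now of order
$a^{\sigma+1/2}$ in norm. So it is enough that $c(a)\phi(r/a)-r^\sigma u$ tends
to zero in $L^2(0,2)$, together with its derivative with respect to $\ln a$.

For $0<s<1/2$ we have $\phi=x^su_++x^{-s}u_-$ at $x\geq1$. If $u_+\neq0$, choose
$u=u_+$ and $c=a^s$. The difference is then $O(a^s)$ for $r<a$ and equals
$a^{2s}r^{-s}u_-$ for $r>a$. If $u_+=0$, choose $\sigma=-s$, $u=u_-$ and
$c=a^{-s}$. The difference is then $O(r^{-s})$ for $r<a$ and zero for $r>a$.

For $s=0$ we have $\phi=\phi(1)+M\phi(1)\ln x$ at $x\geq1$. If $M\phi(1)=0$,
choose $u=\phi(1)$ and $c=1$. Otherwise choose $u=M\phi(1)$ and $c=1/|\ln a|$.
The difference is bounded for $r<a$. For $r>a$ it equals zero or
$(\phi(1)+u\ln r)/|\ln a|$, respectively. In all four cases the derivative with
respect to $\ln a$ obeys the same bounds as the difference, and the proof is
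complete.

\section{Emission of positrons and capture of electrons}\label{Radiation}
Let $\psi(\Phi)$ be the operator of the quantized field that annihilates an
electron with wave function $\Phi$ at $t=0$. Take a gauge-invariant quasi-free
initial state, that is, one whose correlation functions are determinants built
from
$\langle\psi^\dagger(\Phi_2)\psi(\Phi_1)\rangle=(\Phi_1,P\Phi_2)$. Let $P_0$ be
the spectral projector of $H(0)$ onto $\eps<-m$. We require only that $P-P_0$
be compact. This covers the filled Dirac sea of the initial nucleus, with or
without any finite number of additional electrons and holes.

The radiation emitted around the time $t_j$ is described by the operators
$c_j(f)=\psi(\Omega_{\rm out}D_jf)$. Denote by $\Theta_\pm$ the projectors onto
$\pm\eps>m$ in $L^2(\Sigma)$. By (\ref{main}), we may replace
$\Omega_{\rm out}D_jf$ by $\Omega_{\rm in}D_jS^\dagger f$ in the limit. These
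vectors tend weakly to zero, so the compact operator $P-P_0$ drops out. By
(\ref{intertwine}), $P_0\Omega_{\rm in}=\Omega_{\rm in}\Theta_-$. Therefore
\bee\label{limit}
\lim_{j\rightarrow\infty}\langle c_j^\dagger(f_2)c_j(f_1)\rangle
=(f_1,P_\infty f_2),\qquad P_\infty=S\Theta_-S^\dagger.
\eend
The higher correlation functions, being determinants, converge as well.
Correlations between different channels vanish in the limit, because $P_0$ does
not mix channels. The convergence is uniform for $f_{1,2}$ in compact sets, in
particular under bounded additional delays. Since $t_{j+1}-t_j$ is bounded,
(\ref{limit}) describes all late times.

For $|\kappa|\geq\nu$ the operator $S$ commutes with $\Theta_-$. Then
$P_\infty=\Theta_-$, which is the vacuum: these channels do not radiate.

In a supercritical channel $S$ does not raise the energy, so the projector
$P_\infty$ satisfies $P_\infty\leq\Theta_-$. Hence \textit{no electrons are
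emitted}. The positrons occupy the range of the projector
\bee\label{Pi}
\Pi=\Theta_--P_\infty=(\Theta_-S\Theta_+)(\Theta_-S\Theta_+)^\dagger,
\eend
which is the closure of the range of $\Theta_-S\Theta_+$. To find it, write
each $\eps<-m$ as $\eps_n=\eps_0-n\omega$, with $-m-\omega\leq\eps_0<-m$ and
$n\geq0$, and define
\bee\label{packet}
\varphi(\eps_n)=\omega^{-1/2}\,\tau(\eps_n)\prod_{l=0}^{n-1}\rho(\eps_l),
\eend
where $\tau$ and $\rho$ are given by (\ref{amplitudes}). The sum of the squared
moduli telescopes:
\bee\label{sumrule}
\omega\sum_{n\geq0}|\varphi(\eps_n)|^2=1-\prod_{l\geq0}|\rho(\eps_l)|^2=1.
\eend
For $g=\Theta_+g$, formula (\ref{S}) gives
$(Sg)(\eps_n)=\omega^{1/2}\varphi(\eps_n)h(\eps_0)$, where $h(\eps_0)$ is the
sum in (\ref{S}) taken at $\eps=\eps_0$. If $g$ is supported in $(m,m+\omega)$,
this sum has a single term, with a nonvanishing coefficient. So $h$ runs over a
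dense subset of $L^2(-m-\omega,-m)$. Expanding $h$ in a Fourier series and
using (\ref{sumrule}), we see that the functions
\bee\label{train}
\varphi_l(\eps)=\rme^{2\pi\rmi l\eps/\omega}\varphi(\eps),\qquad
l\in\mathbb{Z},
\eend
form an orthonormal basis of the range of $\Pi$. The packet $\varphi_l$ is
$\varphi$ delayed by $2\pi l/\omega$. Thus \textit{the limiting state is pure.
It has exactly one positron in each of the packets (\ref{train}), and no other
particles.} The profile of the nucleus and the early history of the collapse
enter only through the instants $t_j$.

By (\ref{moduli}), each positron has the energy distribution
$|\varphi(-E)|^2=\WW_-(E)/\omega$. One positron leaves per period, so the flux
in the channel is
\bee\label{flux}
\frac{\rmd N}{\rmd t\,\rmd E}=\frac{\WW_-(E)}{2\pi},\qquad
\int_m^\infty\frac{\WW_-(E)}{2\pi}\,\rmd E=\frac{\omega}{2\pi}
=\frac{\gamma\lambda}{\pi}.
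\eend
Summing over both signs of $\kappa$ with the multiplicity $2|\kappa|$, we get
(\ref{rate}). For $1<\alpha Z\leq2$ the total rate is
$4\lambda\sqrt{\alpha^2Z^2-1}/\pi$.

Next, add to the state $P_0$ an incident electron in the mode
$\Omega_{\rm in}D_jg$. Let $g=\Theta_+g$ be normalized and supported in an
interval shorter than $\omega$. By (\ref{main}), this adds the projector onto
$Sg$ to $P_\infty$. The elastic amplitude in (\ref{S}) is $\tilde\rho$. So the
electron is removed from the elastic channel with probability $\TT_+$, at every
energy and for every $\lambda$. It may, however, come back with its energy
lowered by a multiple of $\omega$. From (\ref{S}) and (\ref{sumrule}), the
probability that no electron comes back is
\bee\label{capture}
1-\|\Theta_+Sg\|^2=\|\Theta_-Sg\|^2=\int\WW_+(E)\,|g(E)|^2\,\rmd E.
\eend
The vector $\Theta_-Sg$ lies in the range of $\Pi$, so a captured electron
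cancels one positron of the train. The statement made in the Introduction is
now proved.

Consider fast collapse. Between functions supported in the window
$-m-\omega<\eps<-m$, the projector $\Pi$ acts as multiplication by $\TT_-$. An
observer confined to this window sees a \textit{stationary mixed} state, in
which positron modes are filled independently with the probabilities
$\TT_-(E)$. This is the second-quantized black-hole radiation envisaged in
\cite{shabad}. It is purified by the positrons above the window. As
$\lambda\rightarrow\infty$, the window covers the whole lower continuum.

For other regimes it is convenient to use the probability $\mathcal{P}(E)$ that
a positron has energy above $E$. Put
\bee
\fl L(E)=-\ln[1-\TT_-(E)],\quad\; I(E)=\int_m^EL(E')\,\rmd E',\quad\;
Q(E)=\exp\Big[-\sum_{l\geq0}L(E-l\omega)\Big].
\eend
Then $\WW_-(E)=Q(E-\omega)-Q(E)$, whence
$\mathcal{P}(E)=\omega^{-1}\int_{E-\omega}^EQ(E')\,\rmd E'$. By (\ref{T}), $L$
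is nondecreasing. So $Q$ is nonincreasing, and
$I(E)\leq\omega\sum_lL(E-l\omega)\leq I(E+\omega)$. Therefore, for all values
of the parameters,
\bee\label{twosided}
\rme^{-I(E+\omega)/\omega}\leq\mathcal{P}(E)\leq\rme^{-I(E-\omega)/\omega}.
\eend
We draw three consequences.

First, the spectrum has an exponential tail in place of the plateau of $\TT_-$:
\bee\label{tail}
\lim_{E\rightarrow\infty}\frac{\ln\mathcal{P}(E)}{E}
=-\frac{1}{2\gamma\lambda}\left[\ln\frac{\sinh\pi(\nu+\gamma)}
{\sinh\pi(\nu-\gamma)}-2\pi\gamma\right]<0.
\eend
The power carried by the limiting state is thus finite.

Second, let $\nu$ decrease to $|\kappa|$ at fixed $\lambda$. The rate
(\ref{flux}) vanishes as $\sqrt{\nu-|\kappa|}$. But
$L\simeq4\pi\gamma/(\rme^{2\pi\zeta}-1)$ and $\omega$ vanish together, so the
shape of the spectrum has a nontrivial limit,
\bee\label{threshold}
\mathcal{P}(E)\rightarrow\exp\left[-\frac{2\pi}{\lambda}\int_m^E
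\frac{\rmd E'}{\exp\left(2\pi|\kappa|E'/\sqrt{E'^2-m^2}\right)-1}\right].
\eend

Third, let $\lambda/m\rightarrow0$ at fixed $\nu$. In terms of $y=2\pi\zeta$ we
have $E=my\,(y^2-4\pi^2\nu^2)^{-1/2}$. For large $y$,
$L\simeq2\sinh(2\pi\gamma)\,\rme^{-y}$ and
$|\rmd E/\rmd y|\simeq4\pi^2\nu^2m/y^3$. Hence
$I\simeq8\pi^2\nu^2m\sinh(2\pi\gamma)\,y^{-3}\rme^{-y}$. Define $y_0$ by
\bee\label{y0}
y_0^3\,\rme^{y_0}=8\pi^2\nu^2\sinh(2\pi\gamma)\,m/\omega.
\eend
At $y=y_0+x$ with fixed $x$, we get $I/\omega\rightarrow\rme^{-x}$. The shifts
of $E$ by $\pm\omega$ in (\ref{twosided}) change $y$ by $O(\omega y_0^3/m)$,
which tends to zero. Thus
\bee\label{gumbel}
{\rm Prob}\left\{2\pi\alpha ZE/p<y_0+x\right\}\rightarrow
\exp\left(-\rme^{-x}\right).
\eend
This is the Gumbel law. The positrons form a line of relative width $O(1/y_0)$
at the kinetic energy
\bee\label{line}
E-m\simeq\frac{2\pi^2\alpha^2Z^2m}{y_0^2},\qquad y_0\simeq\ln\frac m\lambda.
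\eend

\section{Discussion}\label{Discussion}
In \cite{shabad} the black-hole concept and the theory of the extended nucleus
\cite{zp,greiner} appear as alternatives that cannot be compared directly.
Formula (\ref{W}) contains the features of both. It is derived for a nucleus
that has a finite size at every instant, with no boundary condition imposed by
hand, and yet it contains neither the radius nor the profile. Fast collapse
gives the coefficients (\ref{T}). Slow collapse gives a narrow line of slow
positrons, as one expects from empty levels that dive into the lower continuum
one at a time. The only trace of the regularization is the rate $\lambda$, and
by (\ref{rate}) no finite nonzero flux could be independent of it. The
derivation does not use the generalized eigenvalue problem of \cite{shabad},
and so meets no indefinite metric.

The number of dived levels of a small static nucleus is known to grow as
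$(\gamma/\pi)\ln(1/a)$ (cf \cite{zp,shytov}). The integral in (\ref{flux})
could therefore be guessed for slow collapse. What is new is that it is exact
at any speed, with no additional dynamically created pairs in the limiting
state, and that the whole state is explicit. Spontaneous positron emission was
questioned in \cite{kuleshov} and defended in \cite{godunov}, in both cases
from the static scattering problem. Here it follows from the time-dependent
equation in a field with a Coulomb tail, which the theorem of \cite{pickl} does
not cover. We know of no earlier exact positron spectrum for a supercritical
Coulomb field varying at a finite rate.

Several ingredients have precedents. Propagating a late outgoing packet back to
the initial state is Hawking's method \cite{hawking}, made rigorous for charged
fermions by Bachelot \cite{bachelot}. Probabilities that are products along a
one-way sequence of transitions occur in the Demkov--Osherov model
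\cite{demkov}. An integer charge per cycle is the mark of a Thouless pump
\cite{thouless}. Summation over repeated reflections with a driven phase, and
emission of single particles in pure packets, are familiar from mesoscopic
electron sources \cite{moskalets,keeling}. In the present problem it is the
scale invariance of the Coulomb field that turns a monotonic collapse into a
periodic drive.

The results have the following limitations. As in \cite{shabad}, the field is
external and spherically symmetric. Screening by the charge left at the
nucleus, which would eventually stop the emission, is neglected. Convergence is
proved for correlation functions of fixed wave packets. The rates and spectra
are those of the limiting state, and the limits in $\lambda$ and $Z$ are taken
after the late-time limit. Finally, a real nucleus cannot shrink indefinitely.
The estimate (\ref{bound}) does not need it to: provided $\dot a/a$ stays
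bounded, the error is small once (\ref{delta}) is small during a long enough
interval around the time of emission. We make no claim that this condition is
met in heavy-ion collisions, nor about the two-centre problem.

\end{document}
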